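\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\K}{\mathbb K}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\s}{\mathfrak s}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title{A short classification of Carnot algebras of width $3/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Millionshchikov's classification of the graded Lie algebras $\g=\oplus_{i\ge1}\g_i$ with
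$$[\g_1,\g_i]=\g_{i+1},\qquad \dim\g_i+\dim\g_{i+1}\le 3,\qquad i\ge1.$$
The proof uses a bilinear form in degree four and one chain of commutators. It covers finite and infinite dimension together, over any field of characteristic zero. It also supplies a series of finite-dimensional algebras that is missing from the list in arXiv:1705.07494.
\end{abstract}

\maketitle

\section*{Introduction}

A positively graded Lie algebra generated by its first component is called naturally graded or, in finite dimension, a Carnot algebra. The smallest ones of a given length are the filiform algebras, which Vergne classified \cite{V}. Shalev and Zelmanov \cite{ShZ} began a systematic study of graded Lie algebras with components of small dimension. Millionshchikov \cite{M1,M2,M3} classified the naturally graded algebras of ``width $3/2$'', that is, those with
\begin{equation}\label{narrow}
[\g_1,\g_i]=\g_{i+1},\qquad \dim\g_i+\dim\g_{i+1}\le 3,\qquad i\ge1.
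\end{equation}
His proof builds the algebras one degree at a time. For each series it computes a second cohomology space, the group of graded automorphisms and the orbits of that group. It enumerates the algebras of length at most seven separately, and it quotes the cohomology of the positive parts $\n_1$, $\n_2$ of the affine algebras $A_1^{(1)}$, $A_2^{(2)}$.

None of these steps is needed here. Let $x,y$ be a basis of $\g_1$, and consider the symmetric map $Q(\xi,\eta)=[\xi,[\eta,[x,y]]]$ on $\g_1$. If $Q$ is nondegenerate, then $\g$ is a quotient of a form of $\n_1$. Otherwise we take $y$ in the radical of $Q$ and look at the least $r$ for which $[(\ad x)^{r-2}y,y]$ is not central. There are three cases.
\begin{itemize}
\item If there is no such $r$, then $\g$ is a central extension of a filiform algebra.
\item If $r=5$, then $\g$ is a quotient of $\n_2$ or of a one-dimensional central extension of $\n_2$.
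\item If $r>5$, then $\g$ ends in degree $r+1$ or $r+2$, and the Leibniz rule gives all its structure constants.
\end{itemize}

The results are {\bf Theorem \ref{main}} (finite dimension) and {\bf Theorem \ref{infinite}} (infinite dimension). Over $\mathbb R$ and $\mathbb C$ the second is \cite[Theorem 8.1]{M1}. The first is \cite[Theorem 7.1]{M1} with a necessary correction: the list printed there lacks one algebra $\n_{1,0}(n)$ for each odd $n\ge5$. All comparisons refer to the preprint \cite{M1}; we have not checked the list in the journal version \cite{M2}.

The closest earlier arguments come from the theory of thin Lie algebras, in which $[\g_1,z]=\g_{i+1}$ for every nonzero $z\in\g_i$. Caranti, Mattarei, Newman and Scoppola \cite{CMNS} showed that, for infinite-dimensional thin algebras in characteristic zero, a second two-dimensional component can occur only in degree $3$ or $5$, and they obtained the loop algebras corresponding to these cases. Our parity argument and our normalization of $x$ in Section \ref{s3} are standard in that theory; see Mattarei \cite[Section 4]{Mat}. Algebras satisfying \eqref{narrow} need not be thin. The observation that lets us use these calculations is that they survive if ``first nonzero commutator'' is replaced by ``first noncentral commutator''. The form $Q$ corresponds to the conic in \cite[Lemma 7.2]{M1}. The presentations of $\n_1$ and $\n_2$ are cases of the Gabber--Kac theorem \cite{GK}. We include a proof, which is the classical Casimir operator argument (compare \cite{GL} and \cite[\S9.11]{Kac}) written out for these two algebras.

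Section \ref{s1} introduces $Q$ and the examples. Section \ref{s2} treats $\n_1$, $\n_2$ and the nondegenerate case, and Section \ref{s3} treats the degenerate case. The two theorems are deduced in Sections \ref{s4} and \ref{s5}. The Appendix compares our list with that of \cite{M1}.

\section{Narrow Lie algebras and examples}\label{s1}

The ground field $\K$ has characteristic zero.

\begin{definition}
A graded Lie algebra $\g=\oplus_{i\ge1}\g_i$ is \emph{narrow} if $\g_2\ne0$ and \eqref{narrow} holds. Its \emph{length} is $\sup\{i:\g_i\neq0\}\le\infty$.
\end{definition}

In a narrow algebra $\dim\g_1=2$ and $\dim\g_2=1$. The lower central series is $\g^k=\oplus_{i\ge k}\g_i$. Hence any isomorphism of narrow algebras induces a graded one, and it suffices to consider graded isomorphisms.

Put $\g(n)=\g/\g^{n+1}$. If $\dim\g_{n-1}=1$ and $\dim\g_n=2$, then $\ell\mapsto[\ell,\g_{n-1}]$ is a bijection from the lines of $\g_1$ to the lines of $\g_n$. In this situation put
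$$\g(n;\ell)=\g(n)/[\ell,\g_{n-1}].$$
This quotient determines $\ell$, as the centralizer in $\g_1$ of its component of degree $n-1$.

For a basis $x,y$ of $\g_1$ define
$$Q:\g_1\times\g_1\to\g_4,\qquad Q(\xi,\eta)=[\xi,[\eta,[x,y]]].$$
A change of basis only multiplies $Q$ by a scalar. The values of $Q$ span $\g_4$, and $Q$ is symmetric because $[[\xi,\eta],[x,y]]=0$. Call $Q$ \emph{degenerate} if its radical $\{\eta:Q(\g_1,\eta)=0\}$ is nonzero. If $Q$ is nondegenerate, then $\eta\mapsto[\eta,[x,y]]$ is injective. So $\dim\g_3=2$, hence $\dim\g_4=1$, and $Q$ is an ordinary symmetric bilinear form defined up to a factor.

In the examples, subscripts of $a,b,u,v,w$ are degrees, and brackets that are not listed are zero.

\begin{example}\label{exm0}
Let $S\subset\{3,5,7,\dots\}$. The algebra $\m_0^S$ has basis $x$, $a_i$ $(i\ge1)$, $b_k$ $(k\in S)$, with $\deg x=1$ and
$$[x,a_i]=a_{i+1},\qquad [a_i,a_j]=(-1)^ib_{i+j}\quad(i+j\in S).$$
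For odd $n\ge5$ and $S\subset\{3,5,\dots,n-2\}$ put $\m_1^S(n)=\m_0^{S\cup\{n\}}(n)/\K a_n$.
\end{example}

\begin{example}\label{exm3}
Let $r\ge5$ be odd and $S\subset\{3,5,\dots,r-2\}$. The algebra $\m_{0,3}^S(r+2)$ has basis $x$, $a_1,\dots,a_r$, $b_k$ $(k\in S\cup\{r\})$, $c$, $d$, with
$$[x,a_i]=a_{i+1}\ \ (i<r),\qquad [x,b_r]=c,\qquad[x,c]=d,$$
\begin{equation}\label{brackets}
[a_i,a_j]=\begin{cases}
(-1)^i\,b_{i+j},& i+j\in S\cup\{r\},\\
(-1)^i\,\frac12(j-i)\,c,& i+j=r+1,\\
(-1)^{i+1}\,\frac12(i-1)(j-1)\,d,& i+j=r+2.
\end{cases}
\end{equation}
Its quotient by $\K d$ is denoted $\m_{0,2}^S(r+1)$.
\end{example}

In both examples the basis vectors other than $x$ span an algebra in which all brackets are central. So the Jacobi identity reduces to the Leibniz rule
\begin{equation}\label{leibniz}
[x,[a_i,a_j]]=[a_{i+1},a_j]+[a_i,a_{j+1}].
\end{equation}
In Example \ref{exm3}, where $a_{r+1}=0$, the cases $i+j=r$ and $i+j=r+1$ of \eqref{leibniz} are the identities
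$$2=(j-i+1)-(j-i-1),\qquad j-i=i(j-1)-(i-1)j.$$
In all other cases both sides of \eqref{leibniz} vanish. These algebras are narrow, with generators $x$ and $y=a_1$.

\begin{example}
Let $\varepsilon\in\K^*$. The algebra $\n_1^\varepsilon$ has basis $u_k,v_k$ ($k\ge1$ odd), $w_k$ ($k\ge2$ even), with
$$[u_i,v_j]=w_{i+j},\qquad [v_i,w_j]=\varepsilon u_{i+j},\qquad[w_i,u_j]=v_{i+j}.$$
It is a subalgebra of the polynomial loop algebra of a three-dimensional simple Lie algebra. For $x=u_1$, $y=v_1$ the form $Q$ is proportional to $\diag(1,\varepsilon)$.
\end{example}

\begin{example}\label{exn}
Let $\n_1\subset\mathfrak{sl}_2[t]$ be generated by $x=E_{12}t$ and $y=E_{21}t$, with $\deg t=1$. Its component of degree $i$ is $\s_it^i$, where $\s_i$ consists of the diagonal traceless matrices for even $i$ and of the off-diagonal matrices for odd $i$.

Let $\n_2\subset\mathfrak{sl}_3[t]$ be generated by $x=f_1t$ and $y=f_2t$, where
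$$\begin{array}{llll}
f_1=E_{12}+E_{23},& f_2=E_{31},& f_3=E_{21}-E_{32},& f_4=\diag(1,-2,1),\\
f_5=E_{12}-E_{23},& f_6=E_{13},& f_7=E_{21}+E_{32},& f_8=\diag(1,0,-1).
\end{array}$$
Matrix multiplication gives the last two rows of the table
$$\begin{array}{c|cccccccc}
f&f_1&f_2&f_3&f_4&f_5&f_6&f_7&f_8\\ \hline
\text{degree mod }6&1&1&2&3&4&5&5&0\\
{[f_1,f]}&0&f_3&f_4&-3f_5&-2f_6&0&f_8&-f_1\\
{[f_2,f]}&-f_3&0&0&0&f_7&-f_8&0&2f_2
\end{array}$$
So the component of $\n_2$ of degree $i$ is $\s_it^i$, where $\s_i$ is spanned by the $f_j$ of degree $i$ modulo $6$. It has dimension two for $i\equiv\pm1 \pmod 6$, and dimension one otherwise.
\end{example}

The formulas show that $\n_1^\varepsilon$ and $\n_2$ are narrow and satisfy
\begin{equation}\label{cover}
[\g_1,z]=\g_{i+1}\quad\text{for every nonzero }z\in\g_i.
\end{equation}

\section{Defining relations and quotients of $\n_1$ and $\n_2$}\label{s2}

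\begin{lemma}[a case of \cite{GK}]\label{serre}
On the generators $x,y$, the algebra $\n_1$ is defined by the relations $(\ad x)^3y=(\ad y)^3x=0$, and $\n_2$ is defined by $(\ad x)^5y=(\ad y)^2x=0$.
\end{lemma}

\begin{proof}
Let $\nu\in\{1,2\}$ and let $L=\oplus_{i\in\mathbb Z}\s_it^i$ be the loop algebra with positive part $\n_\nu$. Then $L_0=\K h$, where $h=\frac12\diag(1,-1)$ for $\nu=1$ and $h=f_8$ for $\nu=2$. Call the eigenvalues of $\ad h$ \emph{weights}. All weights lie in $[-\nu,\nu]$, and $x,y$ have weights $1,-\nu$. The stated relations have weights $\pm(\nu+1)$, so they hold in $\n_\nu$.

The invariant form $B(ft^i,f't^j)=\delta_{i+j,0}\tr(ff')/\tr(h^2)$ pairs $L_j$ nondegenerately with $L_{-j}$. For $j\ge1$ choose a basis $\mathcal B_j$ of $L_j$ consisting of weight vectors, with $\mathcal B_1=\{x,y\}$, and let $\{e^*\}$ be the dual basis of $L_{-j}$. Invariance of $B$ gives
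\begin{gather}
[e^*,e']=-\delta_{e,e'}\operatorname{wt}(e)\,h\qquad(e,e'\in\mathcal B_j),\label{inv1}\\
\sum_{e\in\mathcal B_{j+1}}e\otimes[e^*,u]=\sum_{e\in\mathcal B_j}[u,e]\otimes e^*\qquad(u\in L_1).\label{inv2}
\end{gather}
To check \eqref{inv1}, pair it with $h$. To check \eqref{inv2}, pair the second factors with $z\in L_j$; both sides give $[u,z]$.

Let $G$ be the algebra defined by the relations, with bracket $\{\,,\}$, and let $\pi:G\to\n_\nu$ be the natural surjection. On the component of $G$ of degree $p$ in $x$ and degree $q$ in $y$, put
$$\lambda=p+\nu^2q-(p-\nu q)^2 .$$
Whenever $\pi$ is bijective in degrees below $k$, we identify $G_j$ with $L_j$ for $1\le j<k$ and define a linear map
$$\Omega:L_k\to G_k,\qquad \Omega(z)=\sum_{j=1}^{k-1}\sum_{e\in\mathcal B_j}\{e,[e^*,z]\}.$$
We prove by induction on $k$ that $\Omega\pi=\lambda$ on $G_k$ and that $\pi$ is bijective on $G_k$. Both claims are clear for $k=1$.

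Assume them up to degree $k$. Take $u\in\mathcal B_1$ of weight $\alpha$ and $v\in\mathcal B_k$ of weight $\beta$. Then
$$\Omega([u,v])=\sum_{j=1}^{k}\sum_{e\in\mathcal B_j}\{e,[[e^*,u],v]\}+\sum_{j=1}^{k}\sum_{e\in\mathcal B_j}\{e,[u,[e^*,v]]\}.$$
By \eqref{inv1}, the part $j=1$ of the first sum and the part $j=k$ of the second sum each equal $-\alpha\beta\{u,v\}$. By \eqref{inv2} and the Jacobi identity in $G$, the remaining terms add up to
$$\sum_{j=1}^{k-1}\sum_{e\in\mathcal B_j}\bigl(\{[u,e],[e^*,v]\}+\{e,[u,[e^*,v]]\}\bigr)=\{u,\Omega(v)\}=\lambda(v)\{u,v\}.$$
The value of $\lambda$ in the bidegree of $\{u,v\}$ is $\lambda(v)-2\alpha\beta$. Since such brackets span $G_{k+1}$, we get $\Omega\pi=\lambda$ on $G_{k+1}$.

Thus $\pi$ is injective in each bidegree $(p,q)$ of $G_{k+1}$ with $\lambda\neq0$. In terms of the weight $\mu=p-\nu q$, the equation $\lambda=0$ reads $\mu(\mu-1)=\nu(\nu+1)q$. The weight $\mu=\alpha+\beta$ of a bracket $\{u,v\}$ lies in $[-2\nu,\nu+1]$. In this range the solutions with $p+q\ge2$ are $(3,1),(1,3)$ for $\nu=1$, and $(5,1),(1,2)$ for $\nu=2$. In these bidegrees the free Lie algebra is spanned by a defining relation, so $G$ is zero there.
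\end{proof}

\begin{corollary}\label{forms}
The algebra $\n_1^\varepsilon$ is defined by $Q(x,y)=0$, $Q(y,y)=\varepsilon Q(x,x)$.
\end{corollary}

\begin{proof}
These relations say that $Q$ is the form $\diag(1,\varepsilon)$ times a fixed vector. Adjoin $\sqrt{-\varepsilon}$ and pass to an isotropic basis $x',y'$. The relations become $Q(x',x')=Q(y',y')=0$, which are those of $\n_1$. So the algebra they define has the same graded dimensions as $\n_1^\varepsilon$, and it maps onto $\n_1^\varepsilon$.
\end{proof}

\begin{example}
Let $\n_2^3$ be the algebra on generators $x,y$ with the relations that $[y,[x,y]]$ is central and $(\ad x)^5y=0$. The element $[y,[x,y]]$ is nonzero, since the relations have degree at least $4$. By Lemma \ref{serre} the quotient by it is $\n_2$. So $\n_2^3$ is a central extension of $\n_2$ by a line in degree $3$. It is narrow and satisfies \eqref{cover} for $i\ge4$.
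\end{example}

\begin{lemma}\label{quot}
Let $\g$ be $\n_1^\varepsilon$, $\n_2$ or $\n_2^3$, and let $I\ne0$ be a graded ideal whose lowest degree is $i\ge4$. Then $\g/I=\g(i-1)$, or $\dim\g_i=2$ and $\g/I=\g(i;\ell)$ for some line $\ell$.
\end{lemma}

\begin{proof}
By \eqref{cover}, $I\supset\g^{i+1}$. The space $I\cap\g_i$ is either $\g_i$ or a line in a plane.
\end{proof}

\begin{definition}
For odd $n\ge5$ put
$$\n_{1,1}^\varepsilon(n)=\n_1^\varepsilon(n;\K y),\qquad \n_{1,0}(n)=\n_1^{-1}(n;\K(x+y)).$$
For $n\ge7$ with $n\equiv\pm1\pmod 6$ put
$$\n_{2,s}(n)=\n_2(n;\ell_s),\qquad \n_{2,s}^3(n)=\n_2^3(n;\ell_s),$$
where $\ell_1=\K y$, $\ell_2=\K x$, $\ell_3=\K(x+y)$.
\end{definition}

\begin{propos}\label{nondeg}
A narrow algebra $\g$ with nondegenerate $Q$ is isomorphic to one of $\n_1^\varepsilon$, $\n_1^\varepsilon(n)$ $(n\ge4)$, $\n_{1,1}^\varepsilon(n)$, $\n_{1,0}(n)$. Here $\varepsilon$ may be taken from any fixed set of representatives of $\K^*/\K^{*2}$.
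\end{propos}

\begin{proof}
In an orthogonal basis $x,y$ the form $Q$ is proportional to $\diag(1,\varepsilon)$, and rescaling $y$ multiplies $\varepsilon$ by an arbitrary square. By Corollary \ref{forms}, $\g$ is a quotient of $\n_1^\varepsilon$. The kernel lies in degrees at least $5$, because $\dim\g_3=2$ and $\dim\g_4=1$. By Lemma \ref{quot}, $\g$ is $\n_1^\varepsilon$, $\n_1^\varepsilon(n)$ or $\n_1^\varepsilon(n;\ell)$.

In the last case we choose the orthogonal basis again. If $\ell$ is not isotropic, take $y\in\ell$; this gives $\n_{1,1}^\varepsilon(n)$. If $\ell$ is isotropic, take a basis $\xi,\eta$ of isotropic vectors with $\xi\in\ell$, and put $x=\xi+\eta$, $y=\xi-\eta$. Then $\varepsilon=-1$ and $x+y\in\ell$, which gives $\n_{1,0}(n)$.
\end{proof}

\section{Narrow Lie algebras with a degenerate form}\label{s3}

In this section $\g$ is narrow of length $n$, where $4\le n\le\infty$, and $Q$ is degenerate. Since $Q\neq0$, its radical is a line $\K y$. Choose $x\in\g_1\setminus\K y$ and put
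$$X=\ad x,\qquad Y=\ad y,\qquad a_i=X^{i-1}y,\qquad b_k=[a_{k-1},y]=-Ya_{k-1}.$$
The Leibniz rule \eqref{leibniz} holds. We have $b_2=0$, and $b_3$ is central because $[\xi,b_3]=-Q(\xi,y)=0$ for all $\xi\in\g_1$. Define
$$r=\min\{k: b_k\text{ is not central}\}\le\infty,\qquad S=\{k<r:b_k\ne0\}.$$

\begin{lemma}\label{chain}
Let $k$ be an integer with $2\le k\le r$.
\begin{enumerate}
\item[(a)] $[a_i,a_j]=(-1)^ib_k$ whenever $i+j=k$, and $b_k=0$ if $k$ is even.
\item[(b)] $\g_k$ is spanned by $a_k$ and $b_k$. If $k<\min(r,n)$, then $a_k\notin\K b_k$.
\item[(c)] Replacing $x$ by $x+\theta y$ replaces $a_k$ by $a_k-\theta b_k$ and does not change $b_k$.
\end{enumerate}
Consequently $r$ and $S$ are invariants of $\g$, the elements of $S$ are odd, and $r$ is either infinite or odd and at least $5$.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=2$ being clear. Let $k<r$, so that $b_k$ is central.

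(a) By \eqref{leibniz}, $[a_{i+1},a_j]=-[a_i,a_{j+1}]$ for $i+j=k$. So the brackets of degree $k+1$ alternate in sign, starting from $[a_1,a_k]=-b_{k+1}$. If $k+1$ is even, one of them is $[a_i,a_i]=0$.

(b) The space $\g_{k+1}=[\g_1,\g_k]$ is spanned by $Xa_k=a_{k+1}$ and $Ya_k=-b_{k+1}$. If $a_k\in\K b_k$, then $\g_k$ is central, so $k\ge n$.

(c) We have $(X+\theta Y)(a_k-\theta b_k)=a_{k+1}-\theta b_{k+1}$ and $[a_k-\theta b_k,y]=b_{k+1}$.

Finally, rescaling $x$ or $y$ only multiplies each $b_k$ by a nonzero scalar. Together with (c), this shows that $r$ and $S$ do not depend on the choices.
\end{proof}

\begin{propos}\label{rinf}
Let $r=\infty$. If $n=\infty$, then $\g\cong\m_0^S$. If $n$ is finite, then $\g\cong\m_0^S(n)$, or $n\in S$ and $\g\cong\m_1^{S\setminus\{n\}}(n)$.
\end{propos}

\begin{proof}
Lemma \ref{chain} gives all the brackets. It also gives a basis in each degree $k<n$, consisting of $a_k$ and, if $k\in S$, of $b_k$. This settles the case $n=\infty$, and the case $a_n\notin\K b_n$. If $a_n=\theta b_n$, then $b_n\ne0$, and replacing $x$ by $x+\theta y$ makes $a_n=0$.
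\end{proof}

Now let $r=2m-1$ be finite, so that $r<n$. Since $Ya_i=-b_{i+1}$ is central for $i\le r-2$, we have
\begin{equation}\label{kill}
Y[a_i,a_j]=0\qquad\text{for } i,j\le r-2 .
\end{equation}
In particular $Y$ annihilates $b_r=[a_2,a_{r-2}]$. As $b_r$ is not central, $c=Xb_r$ is nonzero.

\begin{lemma}\label{normal}
We have $\dim\g_r=2$ and $\g_{r+1}=\K c$, and the brackets $[a_i,a_j]$ with $i+j=r+1$ are given by \eqref{brackets}. There is exactly one line $\K x\ne\K y$ in $\g_1$ for which $a_{r+1}=0$.
\end{lemma}

\begin{proof}
For $i+j=r$ the rule \eqref{leibniz} reads $[a_{i+1},a_j]+[a_i,a_{j+1}]=(-1)^ic$. Together with $[a_m,a_m]=0$, this recurrence has a unique solution, and we checked in Section \ref{s1} that \eqref{brackets} solves it. In particular $Ya_r=-(m-1)c\ne0$. Since $Yb_r=0$ and $b_r\neq0$, the vectors $a_r,b_r$ are independent. Now \eqref{narrow} forces $\g_{r+1}=\K c$.

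By Lemma \ref{chain}(c), replacing $x$ by $x+\theta y$ replaces $a_{r+1}$ by
$$(X+\theta Y)(a_r-\theta b_r)=a_{r+1}-m\theta c,$$
which vanishes for exactly one $\theta$.
\end{proof}

From now on $x$ is chosen so that $a_{r+1}=0$.

\begin{propos}\label{r5}
If $r=5$, then $\g$ is isomorphic to one of
$$\n_2,\quad\n_2^3,\quad\n_2(n),\quad\n_2^3(n)\quad(n\ge6),\qquad \n_{2,s}(n),\quad\n_{2,s}^3(n).$$
\end{propos}

\begin{proof}
The element $b_3$ is central and $X^5y=0$. So $\g$ is a quotient of $\n_2^3$, and it is a quotient of $\n_2$ if $b_3=0$. Take $\n_2$ when $b_3=0$ and $\n_2^3$ otherwise. By Lemmas \ref{chain}(b) and \ref{normal}, the kernel then lies in degrees at least $7$, so Lemma \ref{quot} applies. Rescaling $x$ and $y$ preserves the defining relations, and it moves any line of $\g_1$ to one of $\ell_1,\ell_2,\ell_3$.
\end{proof}

\begin{propos}\label{r7}
If $7\le r<\infty$, then $\g\cong\m_{0,2}^S(r+1)$ or $\g\cong\m_{0,3}^S(r+2)$.
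\end{propos}

\begin{proof}
Put $d=Xc$. The rule \eqref{leibniz} for $i+j=r+1$, together with $[a_1,a_{r+1}]=0$, determines the brackets $[a_i,a_j]$ of degree $r+2$. So they too are given by \eqref{brackets}. In particular
$$[a_3,a_{r-2}]=-\tfrac12(r-5)\,c,\qquad [a_4,a_{r-2}]=-\tfrac32(r-3)\,d .$$
As $r\ge7$, \eqref{kill} yields $Yc=Yd=0$.

Next apply $X$ to the brackets of degree $r+2$ and take the alternating sum:
$$\frac12\sum_{i=2}^r(i-1)(r+1-i)\,Xd=\sum_{i=2}^r(-1)^{i+1}\bigl([a_{i+1},a_{r+2-i}]+[a_i,a_{r+3-i}]\bigr).$$
The right side telescopes, and the two surviving terms contain $a_{r+1}=0$. The coefficient on the left is a positive rational number, so $Xd=0$.

Therefore $\g_{r+2}=\K d$ and $\g_{r+3}=0$. With Lemmas \ref{chain} and \ref{normal}, this gives the basis and all the brackets of $\m_{0,2}^S(r+1)$ if $d=0$, and of $\m_{0,3}^S(r+2)$ if $d\ne0$.
\end{proof}

\section{The main theorem}\label{s4}

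Below, $\varepsilon$ runs through a set of representatives of $\K^*/\K^{*2}$. Thus $\varepsilon=\pm1$ over $\mathbb R$, and $\varepsilon=1$ over $\mathbb C$. The symbol $S_p$ denotes an arbitrary, possibly empty, set of odd integers between $3$ and $p$.

\begin{theorem}\label{main}
The following list contains exactly one representative of each isomorphism class of narrow Lie algebras of finite length $n\ge2$ over $\K$.
\begin{enumerate}
\item[A.] $\m_0^{S_n}(n)$ for $n\ge2$;\quad $\m_1^{S_{n-2}}(n)$ for odd $n\ge5$;\\
$\m_{0,2}^{S_{n-3}}(n)$ for even $n\ge8$;\quad $\m_{0,3}^{S_{n-4}}(n)$ for odd $n\ge9$.
\item[B.] $\n_1^\varepsilon(n)$ for $n\ge4$;\quad $\n_{1,1}^\varepsilon(n)$ and $\n_{1,0}(n)$ for odd $n\ge5$.
\item[C.] $\n_2(n)$ for $n\ge6$;\quad $\n_{2,s}(n)$, $s=1,2,3$, for $n\ge7$, $n\equiv\pm1\pmod6$.
\item[D.] $\n_2^3(n)$ for $n\ge6$;\quad $\n_{2,s}^3(n)$, $s=1,2,3$, for $n\ge7$, $n\equiv\pm1\pmod6$.
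\end{enumerate}
\end{theorem}

\begin{proof}
All the listed algebras are narrow. For $n=2$ the only narrow algebra is the Heisenberg algebra $\m_0^\varnothing(2)$. For $n=3$, either $\dim\g_3=2$ and $\g$ is the free three-step algebra $\m_0^{\{3\}}(3)$, or some $y\neq0$ in $\g_1$ centralizes $\g_2$ and $\g\cong\m_0^\varnothing(3)$. For $n\ge4$ the list is complete by Propositions \ref{nondeg}, \ref{rinf}, \ref{r5} and \ref{r7}.

It remains to separate the listed algebras of a given length $n\ge4$. The form $Q$ is nondegenerate exactly in series B. There the discriminant of $Q$ determines $\varepsilon$ modulo squares, since $Q$ is a binary form defined up to a factor. For odd $n$, the algebra $\n_1^\varepsilon(n)$ is singled out by $\dim\g_n=2$. The centralizer of $\g_{n-1}$ in $\g_1$ is isotropic in $\n_{1,0}(n)$ and is not isotropic in $\n_{1,1}^\varepsilon(n)$.

In the other series the standard generator $y$ spans the radical of $Q$. The invariants of Lemma \ref{chain} are read off from Section \ref{s1}:
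$$\begin{array}{c|cccccc}
&\m_0^{T}(n)&\m_1^{T}(n)&\m_{0,2}^{T}(n)&\m_{0,3}^{T}(n)&\text{C}&\text{D}\\ \hline
r&\infty&\infty&n-1\ge7&n-2\ge7&5&5\\
S&T&T\cup\{n\}&T&T&\varnothing&\{3\}
\end{array}$$
The algebras $\m_0^{T\cup\{n\}}(n)$ and $\m_1^T(n)$ differ in $\dim\g_n$. Within C or D, $\dim\g_n$ also separates the truncation from the three algebras indexed by $s$. In those three, the line $\K y$ is canonical as the radical of $Q$, and the line $\K x$ is canonical by Lemma \ref{normal}. The centralizer of $\g_{n-1}$ in $\g_1$ is $\K y$, $\K x$ or neither, according as $s=1$, $2$ or $3$.
\end{proof}

\section{The infinite-dimensional case}\label{s5}

\begin{theorem}\label{infinite}
Every infinite-dimensional narrow Lie algebra over $\K$ is isomorphic to exactly one of
$$\n_1^\varepsilon,\qquad\n_2,\qquad\n_2^3,\qquad\m_0^S\quad(S\subset\{3,5,7,\dots\}).$$
\end{theorem}

\begin{proof}
Propositions \ref{nondeg}, \ref{rinf}, \ref{r5} and \ref{r7} allow infinite length, and these are the infinite-dimensional algebras they produce. They are separated by the rank and discriminant of $Q$ and by the pair $(r,S)$.
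\end{proof}

\section*{Appendix. Comparison with Millionshchikov's list}

The names of the algebras are those of \cite{M1}, where $\n_1^{\pm}$ stands for $\n_1^{\pm1}$. In the tables of series A in \cite{M1}, the vectors $a_1,b_1$ are our $x,y$, and the vectors $a_{2m},a_{2m+1}$ of $\m_{0,2}$ and $\m_{0,3}$ are our $c,d$.

Two differences from \cite[Theorem 7.1]{M1} are only misprints in that statement. The algebras $\n_2(6)$ and $\n_2^3(6)$ occur in its proof but are left out of the list. The lengths of $\n_{2,s}$ and $\n_{2,s}^3$ are printed as $2m+1,2m+5$ instead of $6m+1,6m+5$.

The third difference is the series $\n_{1,0}(n)$. In the proof of \cite[Lemma 6.1]{M1}, transitivity of the automorphism group on the relevant projective line is checked for $\n_1^+$ over $\mathbb R$. It fails for $\n_1^-$, and over $\mathbb C$, because the isotropic lines form a separate orbit. The smallest omitted algebra is the seven-dimensional $\n_{1,0}(5)$. In an isotropic basis $x,y$ its nonzero brackets are
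\begin{gather*}
[x,y]=e_2,\qquad [x,e_2]=e_3,\qquad[y,e_2]=e_3',\\
[x,e_3']=[y,e_3]=e_4,\qquad[x,e_4]=[e_2,e_3]=e_5 .
\end{gather*}
By Theorem \ref{main}, it is not isomorphic to any algebra listed in \cite[Theorem 7.1]{M1}.

\end{document}
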